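\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{summary}{Summary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\tp}{{\mathsf T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Unitary Implementation of Bogoliubov Dynamics\\ in Arbitrary Continuous Representations of the Weyl Relations}
\author{Claude}
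\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shale's theorem tells which Bogoliubov transformations are unitarily implementable in Fock space. We determine which are implementable in \emph{some} continuous irreducible representation of the Weyl relations over a separable Hilbert space. This is the case if and only if the powers of the transformation are bounded in the Calkin algebra or, equivalently, if it is symplectically conjugate to a compact perturbation of a unitary operator. For factor representations the same criterion holds for every amenable second countable locally compact group. In particular it decides which linear Bose dynamics have a Hamiltonian in a continuous factor representation. An analogue of Shale's theorem is obtained for every Schatten class with $2\le p\le\infty$. The representations are constructed from random walks with trivial tail and from coherent superpositions of truncated Fock states. For the free group the criterion fails.

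\smallskip\noindent
\emph{Mathematics Subject Classification:} 81R15; 46L55; 81T05
\end{abstract}

\section{Introduction}

Field-theoretic Weyl quantization, as developed by Honegger, Rieckers and Schlafer \cite{HRS}, has two steps. The first attaches the $C^*$-Weyl algebra to the test function space. It is functorial, so every linear symplectic dynamics becomes a group of automorphisms. The second selects a folium of continuous states, and only this choice decides whether the dynamics has a Hamiltonian. We ask for which dynamics a suitable choice exists, if the folium is to describe a single phase of the field. For Hilbert test function spaces we give a necessary and sufficient condition in terms of the classical dynamics alone.

\subsection{Squeezing of infinitely many modes}

Let us first illustrate the problem, without proofs, for the transformation
\[
S:\ (q_k,p_k)\longmapsto(e^{r_k}q_k,\,e^{-r_k}p_k),\qquad k\in\mathbb N,
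\]
with a bounded sequence $r_k\ge0$. By \cite{Shale}, $S$ is implementable in Fock space precisely if $\sum r_k^2<\infty$. A change of the complex structure does not help.

Suppose that $r_k$ stays away from $0$. In a single phase all normal states look alike on the remote modes. If $S$ is implementable, the remote modes are therefore in an almost $S$-invariant state. Iteration of $S$ then makes their fluctuations arbitrarily large, which contradicts continuity in the test functions.

Suppose instead that $r_k\to0$. We may group the modes into finite blocks and replace the vacuum of the $n$-th block by a superposition of its images under $1,S,\dots,S^{L_n}$. For large $L_n$ this is an almost invariant state, however large $\sum r_k^2$ is on the block. It is still close to the vacuum on each single mode, provided that $L_nr_k$ is very small. So the true border should be $r_k\to0$, with non-Gaussian states on the implementable side.

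A general transformation has no invariant blocks, and a general group has no preferred generator. The independent averages will therefore be replaced by a Markov chain.

\subsection{Overview on the results and on earlier work}

The results are stated in Section~\ref{s:results}. An amenable group $(T_g)$ of symplectic operators is implementable in a continuous factor representation if and only if $\sup_g\|T_g\|_\ess<\infty$. For a single transformation the representation can be chosen irreducible. If one also prescribes the Schatten class of the one-particle density operator, one obtains a scale of criteria which has Shale's theorem at one end.

Neither requirement on the representation can simply be omitted. Without continuity, the tracial state is an invariant factor state. Without the factor property, one may induce the Fock representation along the group.

The closest earlier results concern a given Gaussian representation. Beside \cite{Shale} we mention the quasi-equivalence criterion of Araki and Yamagami \cite{AY} and the treatment of one-parameter groups in Fock space by Bruneau and Derezi\'nski \cite{BD}. Lill \cite{Lill} goes beyond the Hilbert--Schmidt condition by enlarging Fock space to infinite tensor product spaces and extended state spaces. Covariant irreducible representations of separable $C^*$-dynamical systems were studied by Kishimoto \cite{Kis}; in that setting there is no continuity in a test function to be controlled. We know of no earlier criterion which covers all continuous factor representations.

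Several of our tools have known models. Section~\ref{s:nec} derives the necessary conditions from the triviality of observables at infinity. Section~\ref{s:lift} removes the non-compact part of an essentially bounded group. For countable groups, unitarizability in the Calkin algebra is due to Choi, Farah and Ozawa \cite{CFO}, and we adapt the quasicentral approximate units of Arveson and Kasparov \cite{Arv,Kas} to the locally compact case. Section~\ref{s:factor} constructs the factor representations. That amenability yields random walks with trivial tail goes back to Rosenblatt and to Kaimanovich and Vershik \cite{Ros,KV}, and time-dependent walks were linked with injective factors by Connes and Woods \cite{CW}. Section~\ref{s:irr} constructs irreducible representations by a category argument. Section~\ref{s:free} treats the free group, using Haagerup's positive-definite functions \cite{Haa} and mean-field averages in the spirit of St\o rmer \cite{Sto}. Two operator-theoretic proofs are deferred to the Appendices.

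\section{Preliminary notions and results}

Throughout, $E$ is a separable, infinite dimensional complex Hilbert space, whose inner product is antilinear in the first variable. We regard $E$ as a real Hilbert space, with
\[
(f,f'):=\Re\langle f,f'\rangle,\qquad \sigma(f,f'):=\Im\langle f,f'\rangle=(jf,f'),
\]
where $j$ is multiplication by $i$. Operators on $E$ are bounded and real linear, and $T^\tp$ is the real transpose. By $\fS_p$ we denote the Schatten classes of operators between real Hilbert spaces; $\fS_\infty$ means the compact operators with the operator norm. The distance of $T$ from $\fS_\infty$ is $\|T\|_\ess$. Always $2\le p\le\infty$, and we put $\hbar=1$.

The letter $G$ denotes a second countable locally compact group with left Haar measure. We use amenability in Reiter's form: for each compact $L\subseteq G$ and each $\eta>0$ there is a compactly supported probability density $\mu$ with $\|\delta_k*\mu-\mu\|_1\le\eta$ for all $k\in L$. We fix compact sets $e\in L_1\subseteq L_2\subseteq\cdots$ with union $G$.

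\subsection{Symplectic operators}

The group $\Sp(E)$ consists of the invertible $T$ with $T^\tp jT=j$. Write $T=T^++T^-$ for the decomposition into the complex linear and the antilinear part. Then
\[
\Sp_p:=\{T\in\Sp(E)\mid T^-\in\fS_p\}
\]
is the subgroup of those $T$ which commute with $j$ modulo $\fS_p$.

A positive operator $P$ is symplectic if and only if $\log P$ is antilinear. Hence the polar decomposition of $T\in\Sp(E)$ reads $T=e^Xu$, with $u$ unitary and $X$ symmetric and antilinear, and $T^-=\sinh(X)u$. Thus $T\in\Sp_p$ means $X\in\fS_p$. In particular, $\Sp_\infty$ consists of the symplectic compact perturbations of unitary operators.

A \emph{symplectic action} of $G$ is a strongly continuous homomorphism $g\mapsto T_g\in\Sp(E)$. It is bounded on compact sets. Since $T_g^\tp=jT_g^{-1}j^{-1}$, the transposes are strongly continuous, too.

\begin{lemma}[Tail of a symplectic operator]\label{l:tail}
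Let $T$ be a symplectic action with values in $\Sp_p$, and let $\delta>0$. There is a strongly Borel map $h\mapsto d_\delta(h)\in\Sp(E)$ with
\[
\|d_\delta(h)^{\pm1}-1\|_p\le\delta,\qquad T_h^{-1}d_\delta(h)\in\Sp_2,\qquad\forall\,h\in G.
\]
\end{lemma}

\begin{proof}
Write $T_h=e^{X_h}u_h$ and put $X_{h,k}:=X_h1_{[-1/k,1/k]}(X_h)$. This is an odd function of $X_h$, hence antilinear. Moreover $X_h-X_{h,k}$ has finite rank, and $\|X_{h,k}\|_p\to0$ as $k\to\infty$. Take $d_\delta(h):=e^{X_{h,k}}$ with the least $k$ for which the estimates hold. This is Borel in $h$, because the Borel functional calculus is strongly Borel and $\|\cdot\|_p$ is lower semicontinuous. Finally $T_h^{-1}d_\delta(h)=u_h^{-1}e^{X_{h,k}-X_h}\in\Sp_2$.
\end{proof}

The next lemma is a version, modulo an ideal, of the purification of quasi-free states \cite{MV}. It is proved in Appendix~\ref{a:pur}.

\begin{lemma}[Adapted complex structure]\label{l:pur}
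For every positive invertible operator $s$ on $E$ there is an $R\in\Sp(E)$ such that, for all $p$:
\begin{enumerate}
\item[(a)] if $T\in\Sp(E)$ and $T^\tp sT-s\in\fS_p$, then $R^{-1}TR\in\Sp_p$;
\item[(b)] if $s-1\in\fS_p$, then $R-1\in\fS_p$.
\end{enumerate}
\end{lemma}

\subsection{Weyl algebra and continuous representations}

The Weyl algebra $\cW=\cW(E,\sigma)$ is the simple $C^*$-algebra generated by unitaries with
\[
W(f)W(f')=e^{-i\sigma(f,f')/2}\,W(f+f'),\qquad f,f'\in E.
\]
Each $T\in\Sp(E)$ defines the Bogoliubov automorphism $\alpha_T(W(f))=W(Tf)$. For a symplectic action we write $\alpha_g:=\alpha_{T_g}$.

A representation $\Pi$ is \emph{continuous} if $f\mapsto\Pi(W(f))$ is strongly continuous on the normed space $E$. This is $\tau$-continuity in the sense of \cite{HRS}, with $\tau$ the norm topology. Factor representations correspond to minimal folia. The folium of $\Pi$ is $\alpha_T$-invariant precisely if $\Pi\circ\alpha_T$ is quasi-equivalent to $\Pi$.

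For a state $\omega$ put $\Delta_\omega(f):=\big(2-2\Re\omega(W(f))\big)^{1/2}$. This is the distance by which $W(f)$ moves the cyclic vector. Comparing $W(f)W(f')$ with $W(f')W(f)$ on that vector gives
\begin{equation}\label{e:unc}
|1-e^{i\sigma(f,f')}|\le2\Delta_\omega(f)+2\Delta_\omega(f').
\end{equation}

\subsection{Fock representations and representations of class $p$}

Let $W_F(f)$ be the Weyl operators on the Fock space $\cF$ over $E$, with vacuum $\Omega$. The \emph{Fock representations} are the continuous irreducible representations
\[
\Pi_R(W(f)):=W_F(R^{-1}f),\qquad R\in\Sp(E).
\]
Shale's theorem \cite{Shale} states that a unitary $w$ with $wW_F(f)w^*=W_F(Sf)$ for all $f$ exists if and only if $S\in\Sp_2$. Equivalently,
\begin{equation}\label{e:shale}
\Pi_R\cong\Pi_{R'}\iff R^{-1}R'\in\Sp_2 .
\end{equation}

In a regular representation we have $\Pi(W(tf))=e^{it\Phi(f)}$ with selfadjoint fields $\Phi(f)$. For $\psi$ in the domain of all fields put
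\[
D_\psi f:=a(f)\psi:=2^{-1/2}\big(\Phi(f)\psi+i\Phi(if)\psi\big).
\]
The commutation relations give
\begin{equation}\label{e:second}
\|\Phi(f)\psi\|^2+\|\Phi(if)\psi\|^2=2\|D_\psi f\|^2+\|f\|^2\|\psi\|^2 .
\end{equation}

\begin{definition}[Class $p$]
The vector $\psi$ is \emph{of class $p$} if $D_\psi\in\fS_p$, that is, if its one-particle density operator $\gamma_\psi:=D_\psi^\tp D_\psi$ lies in $\fS_{p/2}$. A regular representation is \emph{of class $p$} if its vectors of class $p$ are dense.
\end{definition}

The vectors of class $p$ form a linear space. It is invariant under the Weyl operators, since these shift $a(f)$ by a scalar which depends boundedly on $f$. By \eqref{e:second}, representations of class $p$ are continuous. In $\Pi_R$ one computes
\begin{equation}\label{e:Dvac}
\|D_\Omega f\|=\|(R^{-1})^-f\|,
\end{equation}
so that $\Pi_R$ is of class $p$ for $R\in\Sp_p$. Class $2$ means a dense set of vectors with finite mean particle number, and characterizes the multiples of $\Pi_1$; cf.\ \cite[Section~5.2.3]{BR}.

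\section{The implementability criterion}\label{s:results}

\begin{theorem}[Implementability in continuous representations]\label{t:main}
For a symplectic action $T$ of an amenable group $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] There are a continuous factor representation $\Pi$ of $\cW$ on a separable Hilbert space and a strongly continuous unitary representation $U$ of $G$ with
\[
U_g\,\Pi(W(f))\,U_g^*=\Pi(W(T_gf)),\qquad\forall\,g\in G,\ f\in E.
\]
\item[(b)] There is a continuous factor representation $\Pi$ such that $\Pi\circ\alpha_g$ is quasi-equivalent to $\Pi$ for every $g\in G$.
\item[(c)] $\sup_{g\in G}\|T_g\|_\ess<\infty$.
\item[(d)] There is an $R\in\Sp(E)$ such that $R^{-1}T_gR\in\Sp_\infty$ for every $g\in G$.
\end{enumerate}
For $G=\dZ$, that is, for a single Bogoliubov transformation, $\Pi$ in (a) can be chosen irreducible.
\end{theorem}

\begin{theorem}[Shale's theorem for the Schatten classes]\label{t:p}
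Let $T$ be a symplectic action of an amenable group $G$, and let $2\le p\le\infty$. A representation of class $p$ as in (a), or as in (b), exists if and only if $T_g\in\Sp_p$ for all $g\in G$. For $G=\dZ$ it can then be chosen irreducible.
\end{theorem}

\begin{theorem}[Failure for the free group]\label{t:free}
The free group on two generators has a symplectic action with values in $\Sp_\infty$ for which (b) is false.
\end{theorem}

\begin{example}[Sudden change of mass]
Consider the Klein--Gordon field of mass $m>0$ on a space $\Sigma$. Put $E=L^2(\Sigma)$ and $\Lambda=(-\Delta+m^2)^{1/2}$. The formal sharp-time Hamiltonian $\frac12\int\varphi^2$ generates the flow
\[
T_t(x+iy)=(x-t\Lambda^{-1}y)+iy,\qquad x,y\ \text{real}.
\]

Let $\Sigma$ be a torus of dimension $d\ge2$, and let $t\ne0$. Then no Fock representation implements $T_t$. Indeed, $R^{-1}T_tR\in\Sp_2$ would give $T_t^\tp sT_t-s\in\fS_2$ for $s=(RR^\tp)^{-1}$. The $(x,y)$-block of this operator is $-t\,s_{xx}\Lambda^{-1}$ with $s_{xx}$ invertible, whereas $\Lambda^{-1}\notin\fS_2$. But $T_t\in\Sp_p$ for $p>d$. So the flow has a Hamiltonian in a factor representation of class $p$. The product of $T_t$ with a free time evolution is the Floquet map of a periodically kicked mass. It is implemented in an irreducible representation of class $p$.

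For $\Sigma=\dR^d$ we have $\|T_t\|_\ess\ge|t|/m-1$. Hence $T_1$ is not implementable in any continuous factor representation.
\end{example}

\section{Necessary conditions}\label{s:nec}

Amenability is not used in this Section.

\subsection{Essential boundedness}

\begin{lemma}\label{l:central}
Let $\Pi$ be a continuous factor representation. Let $A_n\in\cW$ be bounded, with $\|[A_n,W(f)]\|\to0$ for all $f$ in a dense subset of $E$. Then $\omega(A_n)-\omega'(A_n)\to0$ for any two $\Pi$-normal states $\omega,\omega'$.
\end{lemma}

\begin{proof}
A $\sigma$-weak cluster point of $\Pi(A_n)$ commutes with $\Pi(W(f))$ for a dense set of $f$, and by continuity for all $f$. So it is central in $\Pi(\cW)''$, hence a scalar.
\end{proof}

\begin{proposition}\label{p:bound}
For every continuous factor representation $\Pi$ there is a constant $c$ such that $\|T\|_\ess\le c$ whenever $\Pi\circ\alpha_T$ is quasi-equivalent to $\Pi$.
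\end{proposition}

\begin{proof}
Fix a vector state $\omega$ and $r>0$ with $\Delta_\omega(f)\le1/4$ for $\|f\|\le r$. Put $c:=\pi/r^2$ and suppose $\|T\|_\ess>c$. Then there is a weakly null sequence with $\|f_n\|\le r$ and $\|Tf_n\|=\pi/r$.

Since $\sigma(f_n,f)\to0$ for all $f$, Lemma~\ref{l:central} applies to $A_n=W(f_n)$ and to the normal states $\omega$ and $\omega\circ\alpha_T$. It gives $\limsup\Delta_\omega(Tf_n)\le1/4$. The vectors $f_n':=ir\,Tf_n/\|Tf_n\|$ satisfy $\Delta_\omega(f_n')\le1/4$ and $\sigma(Tf_n,f_n')=\pi$. Now \eqref{e:unc} yields $2\le1$, a contradiction.
\end{proof}

\subsection{The Schatten condition}

Here we need a law of large numbers which uses only second moments of the fields.

\begin{lemma}\label{l:lln}
Let $\Pi$ be of class $p$, and let $(e_k)$ be complex orthonormal in $E$. Let $w^{(n)}$ be finitely supported nonnegative sequences with
\begin{equation}\label{e:weights}
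\sum_k\big(w^{(n)}_k\big)^2\to0,\qquad\sum_kw^{(n)}_k|y_k|\to0\quad\text{for all }y\in\ell^p,
\end{equation}
where $\ell^p$ is to be read as $c_0$ for $p=\infty$. Put $O_n:=\sum_kw^{(n)}_k\big(\Phi(e_k)^2-\frac12\big)$. Then $e^{itO_n}\to1$ strongly for all $t\in\dR$.
\end{lemma}

\begin{proof}
Let $\psi$ be a unit vector of class $p$, and write $\langle\cdot\rangle$ for its expectation values. We suppress the index $n$. By the Stone--von Neumann theorem we may realize the finitely many modes involved on vector valued functions, with $\Phi(e_k)=q_k$ and $\sqrt2\,a(e_k)=q_k+\partial_k$. With $F=\arctan$, partial integration gives
\[
\sqrt2\,\Re\langle a(e_k)\psi,\,q_kF(O)\psi\rangle=\big\langle(q_k^2-\tfrac12)F(O)\big\rangle-w_k\big\langle q_k^2F'(O)\big\rangle .
\]
Multiplying by $w_k$ and summing, we obtain
\[
\langle O\,F(O)\rangle\le\sum_kw_k^2\|q_k\psi\|^2+\frac\pi{\sqrt2}\sum_kw_k\|D_\psi e_k\|\,\|q_k\psi\| .
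\]
The norms $\|q_k\psi\|$ are bounded by \eqref{e:second}. Since $D_\psi\in\fS_p$ and $p\ge2$, the sequence $\|D_\psi e_k\|$ lies in $\ell^p$ (in $c_0$ for $p=\infty$). So the right hand side tends to $0$. Hence $O_n\to0$ in probability in the state $\psi$, and $e^{itO_n}\psi\to\psi$. Such vectors $\psi$ are total.
\end{proof}

\begin{proposition}\label{p:necp}
If $\Pi$ is of class $p$ and $\Pi\circ\alpha_T$ is quasi-equivalent to $\Pi$, then $T\in\Sp_p$.
\end{proposition}

\begin{proof}
Suppose not. Then $X:=\log(T^\tp T)$ is antilinear and not in $\fS_p$. Since $j$ interchanges the positive and the negative spectral subspace of $X$, the form $\sigma$ vanishes on the positive one.

If $X$ is compact, let $(e_k)$ be an orthonormal basis of eigenvectors of the positive subspace. Otherwise, the spectral subspace of $X$ for some interval $(c,\infty)$ with $c>0$ is infinite dimensional. We then choose in it, inductively, real orthonormal vectors $e_k$ whose images $Te_k$ are real orthogonal. In both cases put $\rho_k:=\|Te_k\|$ and $e_k':=Te_k/\rho_k$. Both $(e_k)$ and $(e_k')$ are complex orthonormal.

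The numbers $x_k:=\rho_k^2-1$ are positive and bounded. For $p<\infty$ they are not in $\ell^p$, and for $p=\infty$ they are bounded away from $0$. For $k\le n$ put
\[
w_k^{(n)}:=x_k^{p-1}\Big/\sum_{l\le n}x_l^p\quad(p<\infty),\qquad w^{(n)}_k:=1\Big/\sum_{l\le n}x_l\quad(p=\infty),
\]
and $w^{(n)}_k:=0$ for $k>n$. Then $\sum_kw^{(n)}_kx_k=1$. Moreover \eqref{e:weights} holds. For $p<\infty$ this is so because $w^{(n)}\to0$ in the norm of $\ell^{p'}$, where $p'\le2$ is the dual exponent. For $p=\infty$ it is the convergence of Ces\`aro means.

Let $\beta$ be the normal automorphism of $\Pi(\cW)''$ which extends $\alpha_T$. Then
\[
\beta(e^{itO_n})=e^{it/2}\,e^{itO_n'},\qquad O_n':=\sum_kw^{(n)}_k\rho_k^2\big(\Phi(e'_k)^2-\tfrac12\big).
\]
Lemma~\ref{l:lln} applies to both $O_n$ and $O_n'$. It follows that $e^{it/2}=1$ for all $t$, which is absurd.
\end{proof}

\section{Essentially bounded amenable groups}\label{s:lift}

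\begin{proposition}\label{p:lift}
Condition (c) of Theorem~\ref{t:main} implies condition (d).
\end{proposition}

\begin{proof}
We write $\equiv$ for equality modulo compact operators. By Lemma~\ref{l:pur}(a) it suffices to find a positive invertible $s$ with $T_g^\tp sT_g\equiv s$ for all $g$.

Choose $K>\sup_g\|T_g\|_\ess^2$. The essential spectrum of each $T_g^\tp T_g$ then lies in $(1/K,K)$. Put $b_g:=\phi(T_g^\tp T_g)$, where $\phi(x):=\max(1/K,\min(x,K))$. The operators $T_g^\tp T_g-b_g$ are compact, and they depend strongly continuously on $g$. By Pettis' theorem they form a locally Bochner integrable $\fS_\infty$-valued function. So their integrals against compactly supported probability measures are compact.

By amenability and inversion there are compactly supported probability measures $\nu_n$ with $\|\nu_n*\delta_g-\nu_n\|\le2^{-n}/K$ for $g\in L_n$. The strong integrals $s_n:=\int b_h\,d\nu_n(h)$ satisfy $1/K\le s_n\le K$, and
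\[
T_g^\tp s_nT_g\equiv\int T_{hg}^\tp T_{hg}\,d\nu_n(h)\equiv\int b_{hg}\,d\nu_n(h).
\]
Hence $y_n(g):=T_g^\tp s_nT_g-s_n$ has essential norm at most $2^{-n}$ for $g\in L_n$.

Lemma~\ref{l:pou} of Appendix~\ref{a:pou} provides positive finite rank operators $\chi_n$ with $\sum\chi_n^2=1$ such that, for almost every $g$,
\begin{equation}\label{e:pou}
\sum_n\|[\chi_n,T_g]\|<\infty,\qquad\sum_n\|\chi_ny_n(g)\chi_n\|<\infty .
\end{equation}
The strongly convergent sum $s:=\sum\chi_ns_n\chi_n$ satisfies $1/K\le s\le K$. In
\[
T_g^\tp sT_g-s=\sum_n\big(T_g^\tp\chi_ns_n\chi_nT_g-\chi_ns_n\chi_n\big)
\]
the $n$-th term has finite rank, and its norm is at most $2K\|T_g\|\,\|[\chi_n,T_g]\|+\|\chi_ny_n(g)\chi_n\|$. Thus $T_g^\tp sT_g\equiv s$ for almost every $g$. The elements $g$ with this property form a subgroup, and a conull subgroup is all of $G$.
\end{proof}

\section{Covariant factor representations via random walks}\label{s:factor}

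\begin{proposition}\label{p:factor}
Let $G$ be amenable and let $T$ be a symplectic action with values in $\Sp_p$. Then there is a pair $(\Pi,U)$ as in Theorem~\ref{t:main}(a), with $\Pi$ of class $p$.
\end{proposition}

The representation will be an integral of Fock representations over the paths of a random walk on $G$. The $n$-th step of the walk alters the complex structure only by a small operator. Nevertheless it changes the equivalence class of the representation just as the full group element would.

\subsection{The random walk}

Let $\mu_1$ be a strictly positive probability density on $G$. For $n\ge2$ choose inductively probability densities $\mu_n$, supported in compact sets $K_n\ni e$, with
\begin{equation}\label{e:reiter}
\|\delta_k*\mu_n-\mu_n\|_1\le1/n,\qquad\forall\,k\in L_nK_2\cdots K_{n-1}.
\end{equation}
Empty products are $\{e\}$. Let $h_1,h_2,\dots$ be independent with laws $\mu_1,\mu_2,\dots$, and put $g_n:=h_1\cdots h_n$.

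\begin{lemma}[Trivial tail]\label{l:triv}
Let $z$ be a bounded Borel function of the path $(g_1,g_2,\dots)$ which does not change when finitely many $g_n$ are changed. Then $z$ is almost surely constant.
\end{lemma}

\begin{proof}
For each $n$, $z$ is a Borel function $z_n$ of $(g_n,g_{n+1},\dots)$. Let $v_n(g)$ be the expectation of $z_n(g,\,gh_{n+1},\,gh_{n+1}h_{n+2},\dots)$. For $m>n$,
\[
v_n(g)=\int v_m\,d(\delta_g*\mu_{n+1}*\cdots*\mu_m).
\]
If $g\in L_m$, this measure is within $1/m$ of $\mu_m$, by \eqref{e:reiter}. Hence $|v_n(g)-v_n(e)|\le2\|z\|_\infty/m$ for all large $m$, and $v_n$ is constant. Now $v_n(g_n)$ is the conditional expectation of $z$ given $g_1,\dots,g_n$, and it converges to $z$ almost surely.
\end{proof}

\subsection{The field of Fock representations}

For $n\ge2$ choose $\delta_n>0$ with $\delta_n\|T_k\|\,\|T_k^{-1}\|\le2^{-n}$ for all $k\in K_2\cdots K_{n-1}$. Put $d_n:=d_{\delta_n}$, as in Lemma~\ref{l:tail}. For an arbitrary sequence $x=(h_1,h_2,\dots)$ in $G$ define
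\[
R_1(x):=T_{h_1},\qquad R_n(x):=\big(T_{g_{n-1}}\,d_n(h_n)\,T_{g_{n-1}}^{-1}\big)\,R_{n-1}(x).
\]
If $R_{n-1}=T_{g_{n-1}}S$ with $S\in\Sp_2$, then $R_n=T_{g_n}\big(T_{h_n}^{-1}d_n(h_n)\big)S$. So, by induction,
\begin{equation}\label{e:class}
R_n(x)\in T_{g_n}\Sp_2 .
\end{equation}
Call $x$ \emph{admissible} if $R_n(x)$ converges in norm to an invertible operator $R(x)$. This limit is symplectic.

\begin{lemma}\label{l:equiv}
Let $x$ be admissible, and let $x'$ satisfy $g_m'=g_m$ for all $m\ge n$. Then $x'$ is admissible and $\Pi_{R(x)}\cong\Pi_{R(x')}$.
\end{lemma}

\begin{proof}
For $m>n$ the factors in the recursion are the same for $x$ and $x'$. Hence $R_m(x)^{-1}R_m(x')=R_n(x)^{-1}R_n(x')$ for $m\ge n$. This operator lies in $\Sp_2$ by \eqref{e:class}. Let $m\to\infty$ and use \eqref{e:shale}.
\end{proof}

Let $Y:=\prod_{n\ge2}K_n$, with the product of the measures $\mu_n$. For $x=(h_1,y)\in G\times Y$, the operator $T_{h_1}^{-1}R_n(x)$ is the ordered product of the factors
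\[
T_{h_2\cdots h_{m-1}}\,d_m(h_m)\,T_{h_2\cdots h_{m-1}}^{-1},\qquad2\le m\le n.
\]
These do not depend on $h_1$, and the $m$-th is within $2^{-m}$ of $1$ in $\fS_p$. Therefore $x$ is admissible, and
\begin{equation}\label{e:split}
R(h_1,y)=T_{h_1}R^0(y),\qquad\|R^0(y)-1\|_p\le e^{1/2}-1<1 .
\end{equation}

\subsection{Proof of Proposition~\ref{p:factor}}

On $L^2(G\times Y;\cF)$, with Haar measure on $G$, define
\[
\Pi:=\int^\oplus\Pi_{R(x)}\,dx,\qquad(U_g\xi)(h_1,y):=\xi(g^{-1}h_1,y).
\]
The space is separable and $U$ is strongly continuous. The representation $\Pi$ is continuous by dominated convergence. By \eqref{e:split} we have $R(g^{-1}h_1,y)^{-1}=R(h_1,y)^{-1}T_g$, which is the covariance relation.

\emph{Class $p$.} Let $B\subseteq G$ be a Borel set of finite measure on which $\|T_h\|+\|T_h^-\|_p$ is bounded. Countably many such sets cover $G$. By \eqref{e:split}, $\|(R(x)^{-1})^-\|_p$ is bounded on $B\times Y$. Let $\varphi$ be a bounded measurable function supported in $B\times Y$. By \eqref{e:Dvac}, the density operator of the vector $x\mapsto\varphi(x)\Omega$ is a Bochner integral in the Banach space $\fS_{p/2}$. So this vector is of class $p$. These vectors and their images under Weyl operators are total, since $\Omega$ is cyclic in every fibre.

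\emph{Factor property.} Let $Z$ be central in $\Pi(\cW)''$. It commutes with the diagonal operators and is therefore decomposable. Almost every $Z(x)$ commutes with $\Pi_{R(x)}(W(f))$ for a countable dense set of $f$. By continuity and irreducibility, $Z(x)$ is a scalar.

By Kaplansky's theorem there is a bounded sequence $A_l\in\cW$ with $\Pi(A_l)\to Z$ strongly. Passing to a subsequence, we may assume that $\Pi_{R(x)}(A_l)\to Z(x)$ strongly for almost every $x$. For an arbitrary sequence $x$ in $G$, let $z(x)$ be the limit of $\Pi_{R(x)}(A_l)$ if $x$ is admissible and this limit exists strongly and is a scalar. Otherwise put $z(x):=0$.

The function $z$ is bounded and Borel. By Lemma~\ref{l:equiv} it does not change when finitely many $g_n$ are changed. As $\mu_1$ is equivalent to Haar measure, Lemma~\ref{l:triv} shows that $z$ is almost everywhere constant. So $Z$ is a scalar.\qed

\section{Irreducible representations}\label{s:irr}

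To obtain pure states we replace the classical steps of the random walk by coherent superpositions.

\begin{proposition}\label{p:irr}
Let $G$ be a finitely generated amenable discrete group, and let $T$ be a symplectic action with values in $\Sp_p$. Suppose that $T_g\notin\Sp_2$ for all $g\ne e$. Then there is an irreducible representation of class $p$ in which every $\alpha_g$ is unitarily implemented.
\end{proposition}

\subsection{One step of purification}

We keep the assumptions of Proposition~\ref{p:irr}. On $\ell^2(G;\cF)$ let $\Pi:=\bigoplus_k\Pi_{T_k}$ and $(\lambda_g\xi)(k):=\xi(g^{-1}k)$. Then $\lambda_g$ implements $\alpha_g$. The summands are mutually inequivalent by \eqref{e:shale}, so that $\Pi(\cW)'=\ell^\infty(G)$. Write $\omega_\xi$ for the vector states, and put
\[
u^\xi_A(k):=\langle\xi(k),\Pi_{T_k}(A)\xi(k)\rangle,\qquad A\in\cW.
\]

\begin{lemma}\label{l:step}
Let $\xi$ be a finitely supported unit vector of class $p$, and let $F\subseteq G$ be finite and non-empty. There are finitely supported vectors $\xi_\delta$ of class $p$, with supports in a fixed finite set, such that for $\delta\to0$:
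\begin{enumerate}
\item[(i)] $u_A^{\xi_\delta}(m)\to|F|^{-1}\sum_{h\in F}u^\xi_A(mh^{-1})$ for all $m\in G$ and $A\in\cW$;
\item[(ii)] $\langle\xi_\delta,\lambda_g\xi_\delta\rangle\to\langle\xi,\lambda_g\xi\rangle$ for all $g\in G$;
\item[(iii)] $\gamma_{\xi_\delta}\to\gamma_\xi$ in $\fS_{p/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in F$ put $S_h:=T_h^{-1}d_\delta(h)\in\Sp_2$. Choose a unitary $w_h$ with $w_hW_F(f)w_h^*=W_F(S_hf)$. Define unitaries $V_h$ by $(V_h\xi)(kh):=w_h\xi(k)$; they commute with all $\lambda_g$. Put
\[
V:=|F|^{-1/2}\sum_{h\in F}V_h,\qquad\xi_\delta:=V\xi .
\]
Then $\|V\|\le|F|^{1/2}$, and
\begin{equation}\label{e:inter}
\Pi_{T_{kh}}(W(f))\,w_h=w_h\,W_F\big(d_\delta(h)^{-1}T_k^{-1}f\big).
\end{equation}

Let $h\ne h'$. The unitary $w_h^*w_{h'}$ implements $d_\delta(h)^{-1}T_hT_{h'}^{-1}d_\delta(h')$, which converges in norm to $T_{hh'^{-1}}$. Every weak cluster point $w$ of $w_h^*w_{h'}$ therefore satisfies
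\[
wW_F(f)=W_F(T_{hh'^{-1}}f)\,w,\qquad\forall\,f\in E.
\]
So $w$ intertwines two inequivalent irreducible representations, and $w=0$. Thus $w_h^*w_{h'}\to0$ weakly.

It follows that $V^*V\to1$ weakly, which gives (ii). Together with \eqref{e:inter} and the continuity of $W_F$, it gives (i) for $A=W(f)$, because only the terms with $h=h'$ survive. By density (i) holds for all $A$.

For (iii), note that $f\mapsto\Phi_F(f)\xi(k)$ is a bounded operator for each $k$, by \eqref{e:second}. Differentiate \eqref{e:inter} and use $\|d_\delta(h)^{-1}-1\|_p\le\delta$. This shows that $\xi_\delta$ is of class $p$ and that $\|D_{\xi_\delta}-VD_\xi\|_p\to0$. The operators $V^*V-1$ are bounded and weakly null, and $D_\xi$ is an $\fS_p$-limit of finite rank operators. Hence $D_\xi^\tp(V^*V-1)D_\xi\to0$ in $\fS_{p/2}$, and (iii) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:irr}}

Fix a finite set of generators of $G$. Let $\cX$ be the set of finitely supported unit vectors $\xi$ of class $p$ with $|\langle\xi,\lambda_g\xi\rangle|>1/2$ for every generator $g$. It contains $|F|^{-1/2}1_F\otimes\Omega$ for suitable F\o lner sets $F$.

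Let $\cK$ be the closure of $\{(\omega_\xi,\gamma_\xi)\mid\xi\in\cX\}$ in the product of the weak$^*$ compact state space with the Banach space $\fS_{p/2}$. It is \v Cech-complete, hence a Baire space. Every $(\omega,\gamma)\in\cK$ satisfies, for all generators $g$, all $f\in E$ and all $t\neq0$,
\begin{equation}\label{e:closed}
\|\omega\circ\alpha_g-\omega\|\le\sqrt3,\qquad
\frac{\Delta_\omega(tf)^2+\Delta_\omega(itf)^2}{t^2}\le2(f,\gamma f)+\|f\|^2 .
\end{equation}
Indeed, these are closed conditions, and they hold for $\xi\in\cX$; for the second one use \eqref{e:second}. Letting $t\to0$ shows that the cyclic vector of $\omega$ lies in the domain of all fields, with density operator at most $\gamma$. So the GNS representation of $\omega$ is of class $p$.

For $A\in\cW$ and $\eta>0$ let $C_{A,\eta}$ be the compact set of all midpoints $\frac12(\omega_1+\omega_2)$ of states with $|\omega_1(A)-\omega_2(A)|\ge\eta$. We claim that the open set
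\begin{equation}\label{e:open}
\{(\omega,\gamma)\in\cK\mid\omega\notin C_{A,\eta}\}
\end{equation}
is dense in $\cK$.

Let $\xi\in\cX$ and $c:=\omega_\xi(A)$. The function $v:=u^\xi_A-c\,u^\xi_1$ is finitely supported and has sum $0$. Hence
\[
\sum_m\Big|\frac1{|F|}\sum_{h\in F}v(mh^{-1})\Big|\le\sum_k|v(k)|\,\frac{|kF\,\triangle\,F|}{|F|}<\frac\eta2
\]
for a suitable F\o lner set $F$. Apply Lemma~\ref{l:step} with this $F$, and put $\xi':=\xi_\delta/\|\xi_\delta\|$. Summing (i) over $m$, and using (iii), we see that $(\omega_{\xi'},\gamma_{\xi'})\to(\omega_\xi,\gamma_\xi)$. For small $\delta$ we have $\xi'\in\cX$ by (ii), and by (i)
\[
\sum_m\big|u_A^{\xi'}(m)-c\,u_1^{\xi'}(m)\big|<\eta/2 .
\]
Suppose $\omega_{\xi'}=\frac12(\omega_1+\omega_2)$. Since the commutant is $\ell^\infty(G)$, we have $\omega_l(\cdot)=\sum_mb_l(m)u^{\xi'}_{(\cdot)}(m)$ with $0\le b_l\le2$. Consequently
\[
|\omega_1(A)-\omega_2(A)|=\Big|\sum_m(b_1-b_2)(m)\big(u_A^{\xi'}(m)-c\,u_1^{\xi'}(m)\big)\Big|<\eta .
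\]
This proves the claim.

Now let $A=W(f)$, with $f$ in a countable dense subset of $E$, and let $\eta=1/n$. By Baire's theorem some $(\omega,\gamma)$ lies in all the corresponding sets \eqref{e:open}. If $\omega=\frac12(\omega_1+\omega_2)$, then $\omega_1$ and $\omega_2$ agree on these $W(f)$. Both states are normal in the continuous GNS representation of $\omega$, so they agree on all $W(f)$. Thus $\omega$ is pure.

Pure states at a distance less than $2$ have equivalent GNS representations. By \eqref{e:closed}, $\alpha_g$ is therefore implemented for each generator $g$, and hence for all $g\in G$.\qed

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:p}}

Propositions~\ref{p:necp} and~\ref{p:factor} give the equivalence in Theorem~\ref{t:p}. Now let $G=\dZ$ and $S:=T_1\in\Sp_p$. If no power $S^q$ with $q\ge1$ lies in $\Sp_2$, then Proposition~\ref{p:irr} provides an irreducible representation. If $S^q\in\Sp_2$, put
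\[
s:=\frac1q\sum_{k=0}^{q-1}(S^k)^\tp S^k .
\]
Then $s-1\in\fS_p$, and $S^\tp sS-s=\big((S^q)^\tp S^q-1\big)/q\in\fS_2$. Lemma~\ref{l:pur} gives $R\in\Sp_p$ with $R^{-1}SR\in\Sp_2$. So $\Pi_R$ is irreducible, is of class $p$ and implements $S$. In both cases the powers of the implementing unitary give $U$. This proves Theorem~\ref{t:p}.

In Theorem~\ref{t:main}, (a)$\Rightarrow$(b) is clear. The implication (b)$\Rightarrow$(c) is Proposition~\ref{p:bound}, and (c)$\Rightarrow$(d) is Proposition~\ref{p:lift}. Given (d), apply Theorem~\ref{t:p} with $p=\infty$ to the action $R^{-1}T_gR$. If $(\Pi,U)$ is the resulting pair, then $(\Pi\circ\alpha_{R^{-1}},U)$ satisfies (a). It is irreducible if $\Pi$ is.\qed

\section{The free group}\label{s:free}

In this Section we prove Theorem~\ref{t:free}. Let $G$ be free on two generators, with word length $|g|$. As $G$ is not amenable, there is a $\delta_0>0$ such that
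\begin{equation}\label{e:nonam}
\max_{k\ \text{generator}}\ \sum_g|\mu(kg)-\mu(g)|\ge\delta_0\|\mu\|_1,\qquad\forall\ 0\le\mu\in\ell^1(G).
\end{equation}
We fix $0<\delta<\min(\delta_0/2,\,1/128)$.

\subsection{The building blocks}

For $t>0$ the function $e^{-t|g|}$ is positive-definite \cite{Haa}. Let $u$ be the direct sum of its GNS representation, with cyclic vector $\zeta$, and of the trivial representation on a unit vector $\zeta_0$. Denote the space of $u$ by $E_n$, where $n$ will determine the parameters.

Put $x:=(\zeta+\zeta_0)/\sqrt2$, $y:=(\zeta-\zeta_0)/\sqrt2$ and $\kappa:=\sqrt{2\pi}\,n$. Let $R\in\Sp(E_n)$ be the identity on $\{x,y\}^\perp$, and let
\[
Rx=\kappa x,\qquad R(ix)=\kappa^{-1}ix,\qquad Ry=\kappa^{-1}y,\qquad R(iy)=\kappa\,iy.
\]
Define $T^{(n)}_g:=R^{-1}u_gR$. The difference $T_g^{(n)}-u_g$ has finite rank, and its norm is at most $2\|R^{-1}\|\,\|R-1\|\,\|u_g\zeta-\zeta\|$. We choose $t$ so small that this is at most $1/n$ for the two generators and their inverses.

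The vectors $f_n:=x/n$ and $f_n':=iy/n$ have norm $1/n$, and
\begin{equation}\label{e:coeff}
\sigma(T^{(n)}_gf_n,f_n')=2\pi\Re\langle u_gx,y\rangle=-\pi(1-e^{-t|g|})\longrightarrow-\pi,\qquad|g|\to\infty .
\end{equation}

Let $G$ act diagonally on $E_n^{\oplus N}$. For $A\in\cW(E_n)$ let $A^{[l]}$ be its copy in the $l$-th summand.

\begin{lemma}\label{l:nostate}
For each $n$ there is an $N$ such that no state $\omega$ on $\cW(E_n^{\oplus N})$ satisfies both of the following conditions:
\begin{enumerate}
\item[(i)] $\|\omega\circ\alpha_k-\omega\|\le\delta$ for the generators $k$;
\item[(ii)] $\Re\omega(W(f_n)^{[l]})\ge1-\delta$ and $\Re\omega(W(f_n')^{[l]})\ge1-\delta$ for all $l\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that such a state exists for every $N$, and form the $C^*$-ultraproduct over $N$ along a free ultrafilter. The averages $N^{-1}\sum_lA^{[l]}$ define elements $M(A)$ of the ultraproduct. These commute with each other, so they generate a $G$-invariant algebra $C(X)$. The ultraproduct state gives a probability measure $\nu$ on $X$. By (i), each generator moves $\nu$ by at most $\delta$ in total variation norm.

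The map $M$ is unital, positive and equivariant. Hence each $z\in X$ defines a state $\rho_z:=M(\cdot)(z)$ on $\cW(E_n)$, and $\rho_{zg}=\rho_z\circ\alpha_g$ for the induced right action on $X$. Let $B$ be the set of $z$ with $\Delta_{\rho_z}(f_n)<1/4$ and $\Delta_{\rho_z}(f_n')<1/4$. By (ii) and Markov's inequality, $\nu(B)\ge1-64\delta\ge1/2$.

If $z$ and $zg$ both lie in $B$, then \eqref{e:unc} gives $|1-\exp(i\sigma(T^{(n)}_gf_n,f_n'))|\le1$. By \eqref{e:coeff} this bounds $|g|$. So $\Sigma(z):=\{g\mid zg\in B\}$ is finite for every $z$. Moreover $\Sigma(zk)=k^{-1}\Sigma(z)$. Let $m_z$ be the uniform distribution on $\Sigma(z)$, or $0$ if this set is empty. Then $\mu:=\int m_z\,d\nu(z)$ has mass at least $1/2$, and $\sum_g|\mu(kg)-\mu(g)|\le\delta$ for the generators $k$. This contradicts \eqref{e:nonam}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:free}}

Choose $N_n$ by Lemma~\ref{l:nostate}, and put
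\[
E:=\bigoplus_nE_n^{\oplus N_n},\qquad T_g:=\bigoplus_n(T^{(n)}_g)^{\oplus N_n}.
\]
For the generators and their inverses, $T_g$ is a compact perturbation of a unitary operator. So $T$ is a symplectic action with values in $\Sp_\infty$.

Suppose that $\Pi$ satisfies (b), and let $\omega$ be a vector state of $\Pi$. By continuity, the restriction of $\omega$ to $\cW(E_n^{\oplus N_n})$ satisfies (ii) for large $n$. Any sequence of contractions $A_n\in\cW(E_n^{\oplus N_n})$ eventually commutes with $W(f)$, if $f$ has finitely many components. By Lemma~\ref{l:central}, $(\omega\circ\alpha_k-\omega)(A_n)\to0$ for every such sequence. So the restriction also satisfies (i) for large $n$. This contradicts the choice of $N_n$.\qed

\begin{summary}[Choice of a folium for a linear dynamics]
Let an amenable group act symplectically on a separable Hilbert test function space. An invariant minimal folium of continuous states exists if and only if the action is bounded in the Calkin algebra. The action is then implemented by a strongly continuous unitary representation. For a single transformation, the folium can be chosen to come from an irreducible representation. Amenability cannot be omitted.
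\end{summary}

For one-parameter groups our construction gives factor representations. We do not know whether irreducible ones always exist in that case.

\appendix

\section{Proof of Lemma~\ref{l:pur}}\label{a:pur}

The operator $B:=s^{-1/2}js^{-1/2}$ is skew and invertible, and $A:=s^{-1}j=s^{-1/2}Bs^{1/2}$. So the spectrum of the complexification of $A$ lies in $i\dR\setminus\{0\}$. Let $\theta$ be the holomorphic function which equals $i$ on the upper and $-i$ on the lower half plane. Put
\[
J:=\theta(A)=s^{-1/2}B|B|^{-1}s^{1/2}.
\]
Then $J^2=-1$. Since $j=s^{1/2}Bs^{1/2}$, the operator $P:=-jJ=s^{1/2}|B|s^{1/2}$ is positive and invertible. From $J=jP$ and $J^2=-1$ we get $PjP=j$. Thus $P$ is symplectic, and so is $R:=P^{-1/2}$. Moreover
\[
R^{-1}JR=P^{1/2}jP^{1/2}=j.
\]

Suppose that two operators have their spectra in $i\dR\setminus\{0\}$ and differ by an element of $\fS_p$. Then so do their images under $\theta$, by the resolvent identity and the Riesz integral.

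(a) For symplectic $T$ we have $T^{-1}AT=(T^\tp sT)^{-1}j$. If $T^\tp sT-s\in\fS_p$, then $T^{-1}AT-A\in\fS_p$, and hence $T^{-1}JT-J\in\fS_p$. So $R^{-1}TR$ commutes with $j$ modulo $\fS_p$.

(b) If $s-1\in\fS_p$, then $A-j\in\fS_p$. As $\theta(j)=j$, it follows that $J-j$, $P-1$ and $R-1$ lie in $\fS_p$.\qed

\section{A quasicentral partition of unity}\label{a:pou}

\begin{lemma}\label{l:pou}
Let $T$ be a symplectic action. Let $g\mapsto y_n(g)$ be strongly continuous operator functions with $\|y_n(g)\|_\ess\le2^{-n}$ for $g\in L_n$. Then there are positive finite rank operators $\chi_n$, with $\sum\chi_n^2=1$ strongly, such that \eqref{e:pou} holds for almost every $g$.
\end{lemma}

\begin{proof}
Let $P_m$ be finite rank projections which increase to $1$. We use three observations.

(1) For $g\in L_n$, the norms $\|(1-P_m)y_n(g)(1-P_m)\|$ decrease to $\|y_n(g)\|_\ess$. So for large $m$ they are at most $2^{1-n}$, outside a subset of $L_n$ of measure at most $2^{-n}$.

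(2) For each $g$, the compact operators $[P_m,T_g]$ are bounded and tend weakly to $0$. Let $L\subseteq G$ be compact. The dual of $L^1(L;\fS_\infty)$ is $L^\infty(L;\fS_1)$, so by dominated convergence the functions $g\mapsto[P_m,T_g]$ are weakly null in $L^1(L;\fS_\infty)$. By Mazur's theorem there are convex combinations $Q$ of arbitrarily late $P_m$ for which $\int_L\|[Q,T_g]\|\,dg$ is arbitrarily small.

(3) Approximate the square root uniformly on $[0,1]$ by polynomials. This gives $\eta_n>0$ with the following property: if $0\le Q\le1$, $g\in L_n$ and $\|[Q,T_g]\|\le2\eta_n$, then $\|[Q^{1/2},T_g]\|\le2^{-n}$. We may take the $\eta_n$ decreasing.

Now choose inductively integers $m_1<m_2<\cdots$ and convex combinations $Q_n$ of the $P_m$ with $m_n\le m<m_{n+1}$. We require that (1) holds for $y_{n+1}$ with $m=m_n$. We also require, using (2), that $\|[Q_n,T_g]\|\le\eta_{n+1}$ outside a subset of $L_{n+1}$ of measure at most $2^{-n}$.

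With $Q_0:=0$, the $Q_n$ increase to $1$. Put $\chi_n:=(Q_n-Q_{n-1})^{1/2}$. Then $\sum\chi_n^2=1$, and $\chi_nP_{m_{n-1}}=0$ for $n\ge2$. By the Borel--Cantelli lemma, almost every $g$ lies in only finitely many of the exceptional sets. For such $g$ and all large $n$ we have $\|[\chi_n,T_g]\|\le2^{-n}$ by (3), and $\|\chi_ny_n(g)\chi_n\|\le2^{1-n}$ by (1).
\end{proof}

\end{document}
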